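\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jh}{\hat{\bm\jmath}}
\newcommand{\ph}{\hat{\bm p}}
\newcommand{\xh}{\hat{\bm x}}
\newcommand{\zh}{\hat{\bm z}}

\title{A top charge asymmetry that exceeds the energy asymmetry at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a charge asymmetry for $t\bar t$ + jet production from the difference between the top and antitop transverse momenta. At the leading order in QCD, we prove that this difference fixes the sign of the quark-gluon asymmetry in an explicit region of phase space, whichever proton supplies the quark. The resulting observable is optimal in that region, and it improves on the energy asymmetry without discarding events. We obtain both asymmetries in closed form and bound their ratio from below for all pair masses and jet kinematics. For a pair mass of 490 GeV, a jet transverse momentum of 100 GeV and a jet-pair rapidity separation of 1, 2 or 3, the asymmetry grows by a factor of 1.4, 2.3 or 3.1, independently of the parton distributions.
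\end{abstract}

\section{Introduction}
\noindent Gluon fusion dilutes the top charge asymmetry at the LHC. This has motivated observables in $t\bar t$ + jet, $t\bar t+W$ and $t\bar t+\gamma$ production, which are reviewed in Ref.~\cite{review}. The largest data set is available for the energy asymmetry $A_E$ in $t\bar t$ + jet production~\cite{BW13}. It counts events by the sign of $\Delta E=E_t-E_{\bar t}$ in the partonic center-of-mass frame and probes the quark-gluon channel. With strong cuts, it reaches $-6.5\%$ at the next-to-leading order (NLO)~\cite{BW16}. The state of the art is the optimized version $A_E^{\rm opt}$, in which the jet angle is oriented along the boost of the event~\cite{BW16,Basan}. ATLAS and CMS find deviations from zero of $2.1\sigma$ and $2.7\sigma$ in their most significant bins~\cite{ATLAS,CMS,Faltermann}.

These optimizations change the event selection, but keep the variable $\Delta E$. We show that, for non-central jets, $\Delta E$ counts an identifiable set of events with the wrong sign. Correcting the sign of these events gives a larger asymmetry on the same sample.

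Our starting point is the leading-order (LO) matrix element of K\"uhn and Rodrigo~\cite{KR}. Azimuthal variables have been considered in this context before. Berge and Westhoff introduced the incline asymmetry for the $q\bar q$ channel and remarked that an analogue for the $qg$ channel can be defined in the $t\bar t$ rest frame~\cite{BW13}. Catani, Grazzini and Sargsyan studied the $\cos\varphi$ harmonic of top pairs in the Collins--Soper frame~\cite{CGS,CS}, where the sign of $\cos\varphi$ measures that of the transverse-momentum difference. The corresponding QED interference is familiar from timelike Compton scattering~\cite{BDP}. To our knowledge, the sign rule, the inequalities between observables and the closed forms given below are new. We work at LO with stable top quarks throughout.

\section{Top transverse asymmetry in $t\bar t$ + jet production}
\noindent Let $M$ be the pair mass, $p_T$ the jet transverse momentum, $M_T^2=M^2+p_T^2$, and $\eta=y_j-y_{t\bar t}$. With $\Delta p_T^2=p_{T,t}^2-p_{T,\bar t}^2$ and the transverse masses $m_{T,t}$, $m_{T,\bar t}$, we define the region
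\begin{equation}\label{R}
\mathcal R:\qquad |\Delta p_T^2|>\frac{2p_T^2}{M^2}\,m_{T,t}\,m_{T,\bar t}\,|\sinh(y_t-y_{\bar t})| .
\end{equation}
The \emph{transverse asymmetry} is
\begin{equation}
A_T=\frac{\sigma_{t\bar tj}(\Delta_T>0)-\sigma_{t\bar tj}(\Delta_T<0)}{\sigma_{t\bar tj}(\Delta_T>0)+\sigma_{t\bar tj}(\Delta_T<0)},\qquad
\Delta_T=\begin{cases}\Delta p_T^2&\text{in }\mathcal R,\\ \Delta E&\text{otherwise.}\end{cases}
\end{equation}
A variant $A_T^{\rm opt}$ uses $\Delta_T$ if the jet follows the boost of the event, $\eta\,y_{t\bar tj}>0$, and $\Delta E$ otherwise.

By a \emph{selection} we mean any set of cuts that is invariant under the exchange of the top and antitop momenta. We call it \emph{mirror symmetric} if it is also invariant under $y_{t\bar tj}\to-y_{t\bar tj}$ at fixed momenta in the partonic frame. Note that $A_E^{\rm opt}$ is $A_E$ for a particular selection. We take the QCD scales to be independent of the top direction and of the sign of $y_{t\bar tj}$. Besides positivity, we assume two properties of the parton distributions:
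\begin{equation}\label{pdf}
\sum_q\,[f_q-f_{\bar q}]\ge0,\qquad
\sum_q\,[f_q(x_1)f_{\bar q}(x_2)-f_{\bar q}(x_1)f_q(x_2)]\ge0\quad\text{for }x_1>x_2 .
\end{equation}
The second is the usual statement that the quark tends to be harder than the antiquark. It is needed only for part (c) below. Since the energy asymmetry is negative in QCD, an improvement means a more negative value.

\medskip\noindent\textbf{Result 1 (sign rule).} \emph{(a) At every point of $\mathcal R$, and for both directions of the incoming quark, the charge-asymmetric $qg$ cross section has the sign of $-\Delta p_T^2$. For any selection within $\mathcal R$, no counting asymmetry built from the top, antitop and jet momenta has a $qg$ contribution of larger magnitude than $A_T$.}

\emph{(b) $A_T\le A_E$ for every mirror-symmetric selection.}

\emph{(c) $A_T^{\rm opt}\le A_E$ for every selection.}

\medskip\noindent Parts (b) and (c) refer to the full hadronic asymmetries. They are strict whenever the events whose sign has been changed have a non-zero cross section and non-zero net quark luminosity. Part (c) covers laboratory-frame cuts, cuts on $|\Delta E|$, boosted tops and every bin of $A_E^{\rm opt}$. The size of the improvement is controlled by a second result.

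\medskip\noindent\textbf{Result 2 (gain).} \emph{For a selection that depends only on $M$, $p_T$, $\eta$ and $|y_{t\bar tj}|$,}
\begin{equation}\label{gain}
A_T\le G_{\min}\,A_E\le0 ,
\end{equation}
\emph{where $G_{\min}$ is the infimum over the selection of}
\begin{equation}\label{G}
G=\frac{M_T\,(M_T\cosh\eta+p_T)}{M\,(M_T+p_T\,e^{|\eta|})}>1\qquad\text{for}\quad \sinh|\eta|>\frac{p_T\,(M_T+p_T\cosh\eta)}{M^2}.
\end{equation}
\emph{For smaller $|\eta|$ the two observables coincide, and we set $G=1$.}

\medskip\noindent For $p_T/M\to0$, the factor $G$ tends to $\cosh\eta$, so the gain is unbounded. We prove Result 1 in Section~\ref{sec:sign} and Result 2 in Sections~\ref{sec:closed} and~\ref{sec:bound}.

\section{Sign of the charge asymmetry in $t\bar t$ + jet production}\label{sec:sign}
\noindent\textbf{Kinematics.} We set $M=1$ and $q=p_T/M$, and orient the beam axis such that $\eta\ge0$. In the pair rest frame, the top and antitop momenta are $\frac12(1,\pm\bm v)$, with $\bm v=\beta\bm n$, $|\bm n|=1$ and $r^2\equiv1-\beta^2=4m_t^2$. We use Collins--Soper axes, with $X$ along the transverse momentum of the jet, and write $\bm e(\psi)=(\cos\psi,\sin\psi)$ for unit vectors in the $XZ$ plane. The incoming partons move along $\bm e(\pm(\frac\pi2-\gamma))$ and the jet along $\jh=\bm e(\chi)$, where
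\begin{equation}
\tan\gamma=q,\qquad \tan\chi=\frac{\sinh\eta}{M_T+q\cosh\eta},\qquad 0\le\chi<\frac\pi2-\gamma .
\end{equation}
The condition in (\ref{G}) is $\delta\equiv\chi-\gamma>0$, and $G=1/\cos\delta$. Boosting to this frame gives
\begin{equation}
\Delta E=-E_j^{\rm cm}\,\bm v\cdot\jh,\qquad \Delta p_T^2=-qM_T\,v_X,\qquad 2m_{T,t}m_{T,\bar t}\sinh(y_t-y_{\bar t})=M_T\,v_Z .
\end{equation}
Thus $\mathcal R$ is the region $|v_X|>q|v_Z|$. With $\bm f_\pm=\bm e(\pm\gamma)$, it is the region in which $\bm v\cdot\bm f_+$ and $\bm v\cdot\bm f_-$ both have the sign of $v_X$. Its complement contains a fraction $2\gamma/\pi$ of all top directions.

Let $\psi$ be the angle of the projection of $\bm v$ onto the $XZ$ plane. The signs of $\Delta_T$ and $\Delta E$ differ precisely on the wedge
\begin{equation}\label{wedge}
\mathcal F:\qquad\gamma-\tfrac\pi2<\psi<\chi-\tfrac\pi2
\end{equation}
and on its image under $\bm v\to-\bm v$. The wedge is empty for $\delta\le0$. For $\delta>0$, one has $\sgn\Delta_T=-\sgn(\bm v\cdot\bm f_+)$.

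\medskip\noindent\textbf{Matrix elements.} Let $y_{ij}=2p_i\cdot p_j$. Up to positive factors that do not depend on $\bm v$, the parts of the squared matrix elements for $q(p_1)g(p_2)\to t(p_3)\bar t(p_4)q(p_5)$ and $q(p_1)\bar q(p_2)\to t(p_3)\bar t(p_4)g(p_5)$ that are odd under $3\leftrightarrow4$ are given by Eqs.~(A13) and (A3) of Ref.~\cite{KR}:
\begin{align}
D_{qg}&=\frac1{y_{15}y_{23}}\Big[\Big(\frac{y_{13}}{y_{12}}-\frac{y_{35}}{y_{25}}\Big)B+r^2(y_{14}+y_{45})\Big]-(3\leftrightarrow4),\label{KR1}\\
D_{q\bar q}&=\frac1{y_{12}y_{35}}\Big[\Big(\frac{y_{13}}{y_{15}}-\frac{y_{23}}{y_{25}}\Big)B'+r^2(y_{24}-y_{14})\Big]-(3\leftrightarrow4),\label{KR2}
\end{align}
with $B=y_{13}^2+y_{14}^2+y_{35}^2+y_{45}^2+\frac{r^2}2(1-y_{15})$ and $B'=y_{13}^2+y_{14}^2+y_{23}^2+y_{24}^2+\frac{r^2}2(1+y_{12})$.

By charge conjugation, the $gg$ channel is symmetric and $D_{\bar qg}=-D_{qg}$. For each quark direction, $D_{qg}$ is therefore weighted by the net quark density in (\ref{pdf}) times a gluon density. The weight of $D_{q\bar q}$ is the second combination in (\ref{pdf}). It is odd in $y_{t\bar tj}$, so the $q\bar q$ channel drops out of the numerators of $A_E$ and $A_T$ for mirror-symmetric selections.

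To simplify (\ref{KR1}) and (\ref{KR2}), we use that for a gluon momentum $k=\omega(1,\zh)$ and any four-vector $S$,
\begin{equation}\label{id}
\frac{p_3\cdot S}{p_3\cdot k}-\frac{p_4\cdot S}{p_4\cdot k}=\frac{2(S^0v_z-\bm v\cdot\bm S)}{\omega(1-v_z^2)},\qquad
\frac{p_4\cdot S}{p_3\cdot k}-\frac{p_3\cdot S}{p_4\cdot k}=\frac{2(S^0v_z+\bm v\cdot\bm S)}{\omega(1-v_z^2)} .
\end{equation}

\medskip\noindent\textbf{Quark-gluon channel.} Define
\begin{equation}
a=y_{15},\qquad b=y_{25},\qquad s=y_{12}=1+a+b,\qquad \xi=1+b,\qquad\zeta=a+b .
\end{equation}
Then $q^2=ab/s$, and the energies of the incoming quark, the gluon and the jet are $\xi/2$, $(1+a)/2$ and $\zeta/2$. For a quark moving towards $\pm Z$, we have $a=q(q+M_Te^{\mp\eta})$ and $b=q(q+M_Te^{\pm\eta})$. We choose $\zh$ along the gluon and $\xh=\bm f_\pm$. In $(x,z)$ components, the quark direction $\ph$ and the other two vectors are
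\begin{equation}\label{dirs}
\ph=(\sin2\gamma,-\cos2\gamma),\qquad \bm f_\mp=(\cos2\gamma,\sin2\gamma),\qquad
\jh=\Big(\frac\xi\zeta\sin2\gamma,\ \frac{a(1+a)-b(1-a)}{(1+a)\zeta}\Big).
\end{equation}
The momenta $p_1$ and $p_5$ share the $x$ component $P=\frac12\xi\sin2\gamma=sq/(1+a)$.

We apply the first identity in (\ref{id}) to $S=p_1/s-p_5/b$, which has $S^0=S_z$ and $S_x=-P(1+a)/(sb)$. We apply the second to $S=p_1+p_5$, which has $S^0+S_z=a(s+b)/(1+a)$ and $S_x=2P$. This yields
\begin{equation}\label{D}
D_{qg}=\frac{2}{sq(1+a)}\;\frac{(U+H)\,v_x+\mu\sin2\gamma\;v_z}{1-v_z^2},
\end{equation}
where
\begin{equation}
U=\xi^2+\zeta^2+r^2\Big[1-a+\frac{4sb}{1+a}\Big],\qquad H=\xi^2(\bm v\cdot\ph)^2+\zeta^2(\bm v\cdot\jh)^2,\qquad\mu=r^2\xi(\xi+\zeta).
\end{equation}
From $\xi^2+\zeta^2\ge1+a^2$, we see that
\begin{equation}\label{Ub}
U\ge\beta^2(\xi^2+\zeta^2)\ \text{ always},\qquad U\ge\xi^2+\zeta^2\ \text{ if }a\le1 .
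\end{equation}

The key step is to express the numerator of (\ref{D}) through $\bm f_+$ and $\bm f_-$:
\begin{equation}\label{key}
(U+H)\,v_x+\mu\sin2\gamma\;v_z=(\lambda+H)\;\bm v\cdot\bm f_\pm+\mu\;\bm v\cdot\bm f_\mp,\qquad\lambda=U-\mu\cos2\gamma .
\end{equation}
Since $\cos2\gamma=(s-ab)/[(1+a)(1+b)]$, we have $\mu\cos2\gamma=r^2(s+b)(s-ab)/(1+a)$. Expanding in powers of $b$, we find
\begin{equation}\label{lam}
\lambda=\beta^2(\xi^2+\zeta^2)+r^2\big[(1-a)^2+3b(1+a)+4b^2\big]>0 .
\end{equation}
Both coefficients in (\ref{key}) are positive, so $D_{qg}$ has the sign of $v_X$ throughout $\mathcal R$. Any other assignment of signs to events can only reduce the magnitude of the $qg$ contribution. This proves Result 1(a).

The asymmetries $A_T$ and $A_E$ have the same denominator. Their numerators differ by $-4$ times the integral of the charge-asymmetric cross section over the selected part of $\mathcal F$. As $D_{qg}>0$ on $\mathcal F$, Result 1(b) follows.

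\medskip\noindent\textbf{Quark-antiquark channel.} For Result 1(c) we need the sign of the $q\bar q$ term on $\mathcal F$ when $y_{t\bar tj}>0$. By (\ref{pdf}), it is that of $D_{q\bar q}$ for a quark moving towards $+Z$, in which case $y_{25}>y_{15}$. We use (\ref{id}) with $k=p_5$, $\omega=(s-1)/2$, and $S=p_1/y_{15}-p_2/y_{25}$ or $S=p_2-p_1$. This gives
\begin{equation}
D_{q\bar q}=-\frac{2}{s\omega\,[1-(\bm v\cdot\jh)^2]}\Big\{\Big[\Big(\frac1{y_{15}}+\frac1{y_{25}}\Big)B'+2r^2\Big]\bm v\cdot\bm p_{1\perp}+\frac{r^2s\,(y_{25}-y_{15})}{s-1}\,\bm v\cdot\jh\Big\}.
\end{equation}
Here $\bm p_{1\perp}$ is the quark momentum transverse to the jet, which points along $\bm e(\chi+\frac\pi2)$. On $\mathcal F$ we have $-\pi<\psi-\chi<-\frac\pi2$, so both scalar products in the braces are negative. Hence $D_{q\bar q}>0$. All channels contribute with the same sign on the events that $A_T^{\rm opt}$ relabels, which proves Result 1(c).

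\section{Energy and transverse asymmetries in closed form}\label{sec:closed}
\noindent For an axis $\bm e=(\sigma,c)=(\sin\alpha,\cos\alpha)$ in the $xz$ plane, with $0\le\alpha\le\pi$, define
\begin{equation}
\langle h\rangle_{\bm e}=\int\frac{d\Omega_{\bm n}}{4\pi}\,\frac{\sgn(\bm n\cdot\bm e)\,h(\bm n)}{1-\beta^2n_z^2},\qquad W=\sqrt{1-\beta^2\sigma^2}.
\end{equation}
The derivative with respect to $\alpha$ is supported on the great circle $\bm n\cdot\bm e=0$. If $h$ is a homogeneous polynomial in $n_x,n_z$ of degree $k=1$ or $3$, then
\begin{equation}\label{der}
\frac{d\langle h\rangle_{\bm e}}{d\alpha}=h(c,-\sigma)\int_0^{2\pi}\frac{d\phi}{2\pi}\frac{\cos^{k+1}\phi}{1-\beta^2\sigma^2\cos^2\phi}\equiv h(c,-\sigma)\,g_k,
\end{equation}
with $g_1=1/[W(1+W)]$ and $g_3=(2+W)/[2W(1+W)^2]$. Moments odd in $n_x$ vanish at $\sigma=0$, and those odd in $n_z$ vanish at $c=0$. Writing $I_{xzz}=\langle n_xn_z^2\rangle_{\bm e}$ and so on, integration of (\ref{der}) gives
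\begin{gather}
I_x=\frac\sigma{1+W},\qquad I_z=\frac1{\beta^2}\ln\frac{W+c}{r(1+c)},\qquad I_{xzz}=\frac{\sigma^3}{2(1+W)^2},\nonumber\\
I_{xxx}=\frac{\sigma(5+4W-3\sigma^2)}{6(1+W)^2},\qquad I_{xxz}=\frac1{2\beta^2}\Big[\frac{cW}{1+W}-r^2I_z\Big].
\end{gather}
The average of $\sgn(\bm v\cdot\bm e)D_{qg}$ over top directions is then $2\beta N(\bm e)/[sq(1+a)]$, where
\begin{align}
N(\bm e)&=U\,I_x+\mu\sin2\gamma\;I_z+\beta^2\big[\xi^2K(\ph;\bm e)+\zeta^2K(\jh;\bm e)\big],\label{N}\\
K(\bm u;\bm e)&=\langle n_x(\bm n\cdot\bm u)^2\rangle_{\bm e}=u_x^2I_{xxx}+2u_xu_zI_{xxz}+u_z^2I_{xzz}.
\end{align}
The numerator of $A_E$ is proportional to $-N(\jh)$. For $\delta>0$, that of $A_T$ is proportional to $-N(\bm f_+)$, with the same positive factor.

For a mirror-symmetric selection, the two quark directions, labeled $\pm$, have equal luminosities. At fixed $M$, $p_T$ and $\eta$, the parton distributions and the gluon-gluon background thus cancel in the ratio
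\begin{equation}\label{ratio}
\frac{A_T}{A_E}=\frac{\sum_\pm N_\pm(\bm f_+)/(1+a_\pm)}{\sum_\pm N_\pm(\jh)/(1+a_\pm)} .
\end{equation}
For $q\to0$, the region $\mathcal R$ covers all top directions, and (\ref{ratio}) becomes
\begin{equation}
\frac{A_T}{A_E}\to\cosh\eta\;\frac{(2+r^2)/(1+r)-1/2}{(2+r^2)/(1+W)-1/2},\qquad W^2=1-\frac{\beta^2}{\cosh^2\eta}.
\end{equation}

\section{Lower bound on the gain}\label{sec:bound}
\noindent The selections in Result 2 are mirror symmetric and do not restrict the top direction. It is therefore enough to show, for each quark direction, that
\begin{equation}\label{goal}
N(\jh)>0,\qquad\text{and}\qquad N(\jh)\le\cos\delta\;N(\bm f_+)\quad\text{if }\delta>0 .
\end{equation}
We use the following elementary facts. The functions $I_z$ and $I_{xxz}$ are odd and increasing in $c$, by (\ref{der}). For $c\ge0$, $I_z$ is concave, with slope $g_1\le1/[r(1+r)]$. Moreover $|I_{xxz}|\le\frac14$, because $1-n_z^2\le1-\beta^2n_z^2$ bounds its value at $c=1$.

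\medskip\noindent\textbf{Two angular inequalities.} Let $\kappa=(1+r)^{-2}\in[\frac14,1]$, and let $\bm u$ be a unit vector in the $xz$ plane with $0<u_x\le\sigma$ and $u_zc\ge0$. Then
\begin{align}
K(\bm e;\bm e)&\le\kappa\sigma,\label{L1}\\
I_x(\bm e)+\beta^2K(\bm u;\bm e)&\le\sigma\big[I_x(\xh)+\beta^2K(\bm u;\xh)\big].\label{L2}
\end{align}
Since $I_{xzz}(\xh)=\kappa/2$ and $I_x=\sigma/2+\beta^2I_{xzz}$, these are equivalent to
\begin{equation}\label{L3}
\langle n_x(\bm n\cdot\bm e)^2\rangle_{\bm e}\le2\sigma\langle n_xn_z^2\rangle_{\xh},\qquad
\langle n_x[n_z^2+(\bm n\cdot\bm u)^2]\rangle_{\bm e}\le\sigma\langle n_x[n_z^2+(\bm n\cdot\bm u)^2]\rangle_{\xh}.
\end{equation}
By reflection we may take $c,u_z\ge0$. At $\beta=0$, both sides of the first inequality equal $\sigma/4$. The two sides of the second are $(\sigma^3+\sigma+2u_xw-\sigma w^2)/8$ and $\sigma(2+u_x^2)/8$, where $w=\bm e\cdot\bm u$. As $2u_xw-\sigma w^2\le u_x^2/\sigma$, right minus left is at least $(1-\sigma^2)(\sigma^2-u_x^2)/(8\sigma)\ge0$.

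For general $\beta$, fix $n_y$ and fold the remaining circle onto the quadrant $n_x,n_z>0$, with $T=n_x/n_z$. The polynomials are homogeneous, so the inequalities at $\beta=0$ hold on each such circle. The ratios of the folded left to the folded right integrands in (\ref{L3}) are
\begin{equation}
\begin{cases}cT,&T<c/\sigma,\\[1mm] \dfrac{\sigma^2T^2+c^2}{2\sigma},&T>c/\sigma,\end{cases}
\qquad\text{and}\qquad
\begin{cases}\dfrac{2u_xu_zT}{\sigma(1+u_z^2+u_x^2T^2)},&T<c/\sigma,\\[3mm] 1/\sigma,&T>c/\sigma.\end{cases}
\end{equation}
The first ratio is increasing. The second increases on its first branch, where $u_xT\le1$, and is at least one on its second branch. In each case, right minus left changes sign at most once as $T$ grows, from positive to negative. The weight $1/(1-\beta^2n_z^2)$ decreases with $T$. Replacing it by its value at the sign change can only lower the integral of right minus left, and leaves a positive multiple of the integral at $\beta=0$. This proves (\ref{L1}) and (\ref{L2}).

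\medskip\noindent\textbf{Sign of the energy asymmetry.} From now on, $(\sigma,c)$ denotes $\jh$, so that $\sigma=\xi\sin2\gamma/\zeta$. We have $UI_x\ge U\sigma/2$ and $K(\jh;\jh)\ge0$.

If $c\ge0$, then $I_z\ge0$ and $\beta^2\xi^2K(\ph;\jh)\ge-\frac12\beta^2\xi^2\sin2\gamma=-\frac12\beta^2\sigma\xi\zeta$. By (\ref{Ub}), $N(\jh)>0$.

The case $c<0$ occurs only for a quark moving towards $+Z$ with $\delta>0$, which requires $\gamma<\pi/4$. Then $K(\ph;\jh)\ge0$, and (\ref{dirs}) implies $a<1$, that is, $\zeta<\xi$. Hence
\[
\mu\sin2\gamma\,|I_z|\le\frac{r}{1+r}\,\sigma\zeta(\xi+\zeta)<\frac\sigma2(\xi^2+\zeta^2)\le\frac{U\sigma}2,
\]
and again $N(\jh)>0$.

\medskip\noindent\textbf{Quark in the jet hemisphere.} Let $\delta>0$. Here $\bm f_+=\xh$ and $\jh=(\cos\delta,-\sin\delta)$, with $\sin2\gamma\le\cos\delta$ and $U\ge\xi^2+\zeta^2$. We apply (\ref{L2}) to $\bm u=\ph$ and $\bm u=\jh$ with weights $\xi^2$ and $\zeta^2$. For the remainder of $U$ we use $I_x(\jh)\le\sigma I_x(\xh)$. Finally, $I_z(\jh)\le0=I_z(\xh)$. Adding these inequalities gives (\ref{goal}).

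\medskip\noindent\textbf{Quark in the opposite hemisphere.} Now $\bm f_+=(\sigma_0,c_0)=(\cos2\gamma,\sin2\gamma)$ lies at the angle $\alpha_0=\frac\pi2-2\gamma$ from $\zh$. The jet lies at $\alpha_0-\delta>0$ and the quark at $\alpha_0+\frac\pi2$. With $\epsilon=c_0\sin\delta$,
\begin{equation}
\sigma_0\cos\delta-\sigma=\epsilon,\qquad c-c_0\cos\delta=\sigma_0\sin\delta,\qquad\sigma_0^2-\sigma^2\ge\sin^2\delta,\qquad\sigma\sin^2\delta\le\epsilon\,\xi/\zeta .
\end{equation}
For any function $F$ of the axis, write $[F]=\cos\delta\,F(\bm f_+)-F(\jh)$. We must show $[N]\ge0$. The explicit form of $I_x$, with $W\le1$, and the concavity of $I_z$ give
\begin{equation}
[I_x]\ge\frac\epsilon2+\frac{\beta^2}8\,\sigma\sin^2\delta,\qquad c_0[I_z]\ge-\frac{\sigma_0\,\epsilon}{r(1+r)} .
\end{equation}
We insert $U=\lambda+\mu\sigma_0$ in the term linear in $\epsilon$. Using (\ref{lam}), $\sigma_0\le1$ and $\frac r{1+r}-\frac{r^2}2=\frac12\beta^2(1-\kappa)$, we obtain
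\begin{equation}\label{lin}
U[I_x]+\mu c_0[I_z]\ge\frac{\beta^2\epsilon}2\Big(\xi^2+\zeta^2-(1-\kappa)\xi(\xi+\zeta)\Big)+\frac{\beta^2U}8\,\sigma\sin^2\delta .
\end{equation}

By (\ref{der}), every $K(\bm u;\bm e)$ increases with $\alpha$ on $[0,\alpha_0]$. For $\bm u=\ph$, its derivative with respect to $\sin\alpha$ is $\cos^2(\alpha_0-\alpha)\,g_3$, which also increases. Thus $K(\ph;\bm e)$ is convex in $\sin\alpha$, and it is non-positive at $\alpha=0$. If $K(\ph;\bm f_+)\ge0$, convexity gives $K(\ph;\jh)\le(\sigma/\sigma_0)K(\ph;\bm f_+)$, where $\sigma/\sigma_0\le\cos\delta$. If $K(\ph;\bm f_+)<0$, monotonicity suffices. In both cases $[K(\ph;\cdot)]\ge0$. For $\bm u=\jh$, monotonicity and (\ref{L1}) give
\[
[K(\jh;\cdot)]\ge-(1-\cos\delta)K(\jh;\jh)\ge-\kappa\sigma\sin^2\delta .
\]
Together with (\ref{lin}), this yields
\begin{equation}
\frac{[N]}{\beta^2}\ge\frac\epsilon2\Big(\kappa\xi^2-(1-\kappa)\xi\zeta+\zeta^2\Big)-\sigma\sin^2\delta\,\Big(\kappa\zeta^2-\frac U8\Big).
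\end{equation}
If $\zeta\ge\xi$, we drop $U$, and the right-hand side is at least $\frac\epsilon2(\zeta-\xi)(\zeta-\kappa\xi)\ge0$. If $\zeta<\xi$, then $U\ge2\zeta^2$ by (\ref{Ub}), and it is at least $\frac\epsilon2\big(\kappa\xi^2-(\kappa+\frac12)\xi\zeta+\zeta^2\big)$. This is non-negative because $\kappa+\frac12\le2\sqrt\kappa$ for $\frac14\le\kappa\le1$. The proof of Result 2 is complete.

\section{Summary}
\noindent Table~\ref{tab} compares the two asymmetries for representative kinematics. Since they use the same events, the luminosity needed for a given statistical significance falls with the square of their ratio. At $p_T\approx100$ GeV and $|\eta|=2$, it falls by a factor of about five.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $|\eta|=1$ & $|\eta|=2$ & $|\eta|=3$\\
\hline
$p_T/M=0.2$ & 1.4\ \ (1.2) & 2.3\ \ (1.6) & 3.1\ \ (2.1)\\
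$p_T/M=0.1$ & 1.6\ \ (1.3) & 3.1\ \ (2.2) & 5.0\ \ (3.4)\\
$p_T/M\to0$ & 1.8\ \ (1.5) & 4.8\ \ (3.8) & 12.9\ \ (10.1)\\
\hline
\end{tabular}
\caption{The ratio $A_T/A_E$ at LO from the closed form (\ref{ratio}), for $\beta^2=1/2$, that is, $M\approx490$ GeV. The lower bound $G$ from (\ref{G}), which holds for all $\beta$, is given in parentheses.}
\label{tab}
\end{table}

The energy asymmetry projects the top momentum onto the jet direction. Equation~(\ref{key}) shows that the quark-gluon asymmetry instead points along directions within an angle $\arctan(p_T/M)$ of the transverse axis $X$. The jet direction and this axis agree for central jets and separate as $|\eta|$ grows. Much of the fall-off of $A_E$ towards the beam axis therefore comes from the choice of variable, and $A_T$ recovers it. The incline asymmetry remains a complementary probe of the $q\bar q$ channel.

Our results hold at LO, and we have not computed hadronic values of $A_T$. The NLO corrections to $A_E$ grow towards the beam axis, where they can reverse its sign~\cite{BW16}, so an NLO calculation of $A_T$ is needed before a comparison with data. Result 1(c) applies to the selection behind the benchmark value of $-6.5\%$, but we expect only a small gain there, because that selection requires a central jet and a large $|\Delta E|$. The main benefit lies in the events with non-central jets, which that selection discards. The transverse asymmetry uses the same reconstructed objects as the energy asymmetry and can be added to the existing analyses.

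\end{document}
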